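\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[The lowest stratum of almost minimizing clusters]{Optimal estimate and counterexamples for the lowest stratum of almost minimizing clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo and Spolaor bounded the number of singular points of maximal density of an almost minimizing cluster by an exponential of the perimeter ratio. We show that the optimal bound is one, at a scale independent of the number of chambers. We then consider the whole lowest stratum, with no condition on the density. It satisfies a universal bound in dimension $n\le4$, but no bound at all when $n\ge13$. In these dimensions we construct area-minimizing boundaries in the Euclidean unit ball with arbitrarily many points of the lowest stratum in the half ball, and bounded almost minimizers whose lowest stratum is infinite.
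\end{abstract}

\maketitle

\section{Introduction}

The singularities of almost minimizing bubble clusters, whose study goes back to Almgren \cite{Alm} and Taylor \cite{Ta}, are stratified by the symmetries of their tangent cones. Call a cone \emph{split} if it is invariant under the translations along some line. The lowest stratum of a cluster $\E$ in $\R^n$ is
\[
\Sigma^0(\partial\E)=\{x\in\partial\E:\text{ no tangent cone to $\E$ at $x$ is split}\}.
\]
This set is countable. We are interested in how many points it can have in a ball.

Let $\Theta_0(n)$ be the largest density of a cone-like minimizing cluster in $\R^n$, and let $\Sigma^{0,\Theta_0}(\partial\E)$ be the set of points of $\Sigma^0(\partial\E)$ with this density. Under the assumption
\begin{equation}\label{gap}
\Theta_0(n)>\Theta_0(n-1),
\end{equation}
Colombo and Spolaor \cite[Theorem 1.1]{CS} proved that a $(\Lambda,r_0)$-minimizing cluster satisfies
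\begin{equation}\label{old}
\cH^0\big(\Sigma^{0,\Theta_0}(\partial\E)\cap B_R(x_0)\big)\le C^{P(\E;B_{2R}(x_0))/R^{n-1}}\qquad\text{for }R<cr_0,
\end{equation}
where $C$ and $c$ depend on $n$ and $\Lambda r_0$. Their proof is based on the quantitative stratification of Cheeger and Naber \cite{CN}. When the mean curvature is bounded, the work of Naber and Valtorta \cite{NV} also gives a bound by an unspecified constant.

Our first result, whose proof is short, is the optimal form of \eqref{old}. Throughout the paper $\bar r=\min\{r_0,1/\Lambda\}$, and no constant depends on the number of chambers.

\begin{theorem}\label{thm:one}
Assume \eqref{gap}. There is $c=c(n)>0$ such that, for every $(\Lambda,r_0)$-minimizing cluster $\E$ in $\R^n$, distinct points of density at least $\Theta_0(n)-c$ have distance at least $2c\bar r$. In particular
\[
\cH^0\big(\Sigma^{0,\Theta_0}(\partial\E)\cap B_R(x_0)\big)\le1\qquad\text{for }R\le c\bar r,\ x_0\in\R^n .
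\]
\end{theorem}

For arbitrary radii the dependence on the perimeter is linear.

\begin{corollary}\label{cor:linear}
Under the same assumptions, for every $R>0$,
\[
\cH^0\big(\Sigma^{0,\Theta_0}(\partial\E)\cap B_R(x_0)\big)\le C(n)\,\frac{P(\E;B_{2R}(x_0))}{\min\{R,\bar r\}^{n-1}}.
\]
\end{corollary}

One would most like an estimate on the whole of $\Sigma^0(\partial\E)$, with no condition on the density. For $n\le3$ this is contained in \eqref{old}. For $n=4$ and bounded mean curvature it follows by combining \cite{NV} with the regularity theorem of Colombo, Edelen and Spolaor \cite{CES}. The next statement removes the assumption on the mean curvature.

\begin{theorem}\label{thm:low}
Let $\E$ be a $(\Lambda,r_0)$-minimizing cluster in $\R^n$. If $n\le4$, then
\[
\cH^0\big(\Sigma^0(\partial\E)\cap B_{\bar r}(x_0)\big)\le C
\]
for a universal constant $C$. For every $n$ and $\theta>\Theta_0(n-1)$, the ball $B_{\bar r}(x_0)$ contains at most $C(n,\theta)$ points of density at least $\theta$.
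\end{theorem}

Most of the paper is devoted to showing that in high dimension the estimate on the whole stratum is false, whatever function of the perimeter ratio is put on the right-hand side. It fails already for $1$-clusters, that is, for sets.

\begin{theorem}\label{thm:high}
Let $n\ge13$.
\begin{enumerate}
\item For every $k$ there is a set $E$ minimizing the Euclidean perimeter in $B_1\subset\R^n$ such that $\Sigma^0(\partial E)\cap B_{1/2}$ contains $k$ points, all with the same density.
\item For all $\Lambda,r_0\in(0,\infty)$ there is a bounded $(\Lambda,r_0)$-minimizing set $E\subset\R^n$ such that $\Sigma^0(\partial E)$ is infinite.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Halavati and Spolaor \cite{HS}. They construct a stationary hypersurface in Euclidean $\R^9$ with one conical point and a split tangent cone at infinity. From it they obtain a hypersurface, stationary for a smooth metric, whose conical points accumulate. They leave open whether their example is stable or minimizing. Simon's hypersurfaces with prescribed singular set \cite{Si23} are minimizing for a smooth metric, by a theorem of Liu \cite{Liu}, but their tangent cones are split.

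We do not determine the critical dimension. The estimate on the whole stratum is left open for clusters when $5\le n\le12$. For minimizing sets it holds when $n\le8$ \cite{NV,CS} and is left open when $9\le n\le12$.

As in \cite{FS,Si23,HS}, our examples come from the symmetric minimal surface equation. Following an idea of Fouladgar and Simon \cite{FS}, we lower the boundary values of a positive solution until it becomes singular. The difficulty is to keep it minimizing. We use the quartic subcalibration of De Philippis and Paolini \cite{DP}, built from the solution itself as in \cite{Liu}. This works as long as the slope and the curvature obey explicit bounds. The main point, Proposition \ref{prop:improve}, is that the subcalibration in turn improves these bounds. Its proof adapts the convex envelope method of Alvarez, Lasry and Lions \cite{ALL} to produce inscribed balls, in the spirit of the noncollapsing estimate of Andrews \cite{An}.

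\section{Notation and preliminaries}

An $N$-cluster is a family of disjoint sets $\E(1),\dots,\E(N)\subset\R^n$ of locally finite perimeter, possibly of infinite volume. If $\E(0)$ is the complement of their union, we set $P(\E;A)=\frac12\sum_{h=0}^NP(\E(h);A)$. The cluster is \emph{$(\Lambda,r_0)$-minimizing} if
\[
P(\E;B_{2r}(x))\le P(\mathcal F;B_{2r}(x))+\Lambda r^n
\]
whenever $r\le r_0$ and $\mathcal F$ agrees with $\E$ outside $B_r(x)$. Competitors with additional chambers are allowed, since these can be absorbed into $\mathcal F(0)$ at no cost. We refer to \cite{Ma} for the standard theory.

Filling a ball with one chamber gives $P(\E;B_r(x))\le C(n)r^{n-1}$ for $r\le\bar r$. Comparison with cones shows that
\[
M(x,r)=r^{1-n}P(\E;B_r(x))+(n-1)\Lambda r
\]
is nondecreasing for $r\le r_0$. The density at $x$ is $M(x,0^+)/\omega_{n-1}$.

A \emph{minimizing partition} is a partition of $\R^n$ into countably many sets which minimizes the perimeter under compactly supported changes. It is locally finite \cite{MT}, and its boundary is a stationary varifold. It is a cone with vertex $x$ if $M(x,\cdot)$ is constant. The cross-section of a split minimizing cone is minimizing, so the density of such a cone is at most $\Theta_0(n-1)$. The compactness theorem for Caccioppoli partitions \cite[Section 4.4]{AFP} and the usual cut-and-paste argument give the following statement.

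\begin{theorem}[Compactness]\label{thm:compact}
Let $\E_k$ be minimizing partitions, or almost minimizing clusters with $\bar r_k\to\infty$ and any number of chambers. Up to relabeling, a subsequence converges in $L^1_{\rm loc}$ to a minimizing partition. The perimeter measures converge weakly, and the density is upper semicontinuous along the sequence.
\end{theorem}

We also need the classification of Taylor \cite{Ta} and the $\eps$-regularity theorems of Allard \cite{All}, Simon \cite{Si93} and Colombo, Edelen and Spolaor \cite{CES}.

\begin{theorem}[Split cones in low dimension]\label{thm:reg}
Let $n\le4$. Up to rotations, the boundary of a split minimizing cone is empty, a hyperplane, or a cylinder over the triple junction or the tetrahedral cone. If the perimeter measure of a minimizing partition is weakly close enough to that of a split minimizing cone, then near the origin its boundary is a $C^{1,\alpha}$ perturbation of that cone, and its tangent cones are split.
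\end{theorem}

For Theorem \ref{thm:high} we write $n=p+7$ with $p\ge6$, and
\[
X=(x,y,z)\in\R^{p+1}\times\R\times\R^5,\qquad r=|x|.
\]
A function $u\ge0$ of $(r,y)$ is also regarded as a function of $(x,y)$, and defines the set $E_u=\{|z|<u\}$. Where $u>0$, the boundary of $E_u$ is minimal exactly when
\begin{equation}\label{sme}
\cM(u):=\Delta u-\frac{D^2u(Du,Du)}{1+|Du|^2}-\frac4u=0,
\end{equation}
with $\Delta u=u_{rr}+pu_r/r+u_{yy}$. By a \emph{solution} we mean a Lipschitz function $u\ge0$ which is positive for $r>0$, and is smooth and satisfies \eqref{sme} wherever it is positive. The linearization of $\cM$ at $u$ is denoted by $\cL_u$. Two conical solutions are
\[
u_0=\frac{2r}{\sqrt p},\qquad w_0=\frac{2\sqrt{r^2+y^2}}{\sqrt{p+1}}.
\]
By \cite[Section 4]{Si23} there is also a smooth entire solution $U=U(r)$ with
\begin{equation}\label{leaf}
U(0)=1,\qquad 0\le U'<2/\sqrt p,\qquad u_0<U\le u_0+1 .
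\end{equation}

\section{Proofs}

We begin with the positive results.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose the statement fails for a sequence $c\to0$, and rescale so that the two points have distance one. Theorem \ref{thm:compact} gives a minimizing partition with two distinct points $x_1,x_2$ of density at least $\Theta_0(n)$. Its blow-downs are minimizing cones, so $M(x_i,\infty)\le\omega_{n-1}\Theta_0(n)$. Hence $M(x_i,\cdot)$ is constant, and the partition is a cone with respect to both points. It is therefore a split cone of density $\Theta_0(n)$, against \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Decrease $c$ so that $c\le1$ and $(n-1)c\le\omega_{n-1}/2$. The balls of radius $\rho=c\min\{R,\bar r\}$ centered at the points to be counted are disjoint and lie in $B_{2R}(x_0)$. By monotonicity each carries perimeter at least $\omega_{n-1}\rho^{n-1}/2$.
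\end{proof}

\begin{lemma}\label{lem:closed}
Let $n\le4$ and let $\E_k\to\E$ as in Theorem \ref{thm:compact}. If $x_k\in\Sigma^0(\partial\E_k)$ and $x_k\to x$, then $x\in\Sigma^0(\partial\E)$.
\end{lemma}

\begin{proof}
Fix a metric for the weak convergence of Radon measures. Let $d(\E,x,r)$ be the distance of the perimeter measure of $(\E-x)/r$ from those of the split minimizing cones. By Theorem \ref{thm:reg} there is $\eps>0$ such that a minimizing partition with $d(\cdot,0,1)\le\eps$ has only split tangent cones at $0$. In particular $d>\eps$ for a minimizing cone which is not split. Thus, for each $k$, $d(\E_k,x_k,r)>\eps$ for all small $r$.

Suppose $\E$ has a split tangent cone at $x$. Then there is $s>0$ with $d(\E_k,x_k,s)\le\eps$ for large $k$. Let $r_k\in(0,s]$ be the smallest radius with $d(\E_k,x_k,r_k)\le\eps$. A limit $\E'$ of $(\E_k-x_k)/r_k$ satisfies $d(\E',0,1)\le\eps$ and $d(\E',0,r)\ge\eps$ for all $r<1$. The first inequality makes its tangent cones at $0$ split, and the second forbids this.
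\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $S$ be either of the two sets to be counted. We claim that there is $\delta>0$, depending only on $n$ and $\theta$, such that
\begin{equation}\label{drop}
M(x,d/\delta)-M(x,\delta d)\ge\delta\qquad\text{if }x,x'\in S,\quad 0<d=|x-x'|\le\delta\bar r .
\end{equation}
Otherwise, centering at $x$ and rescaling by $d$, we obtain in the limit a minimizing cone, and $x'$ converges to a point other than the vertex. The tangent cones at this point are split. This contradicts Lemma \ref{lem:closed} in the first case, and the upper semicontinuity of the density in the second.

Since $0\le M(x,r)\le C(n)$ for $r\le\bar r$, by \eqref{drop} each $x\in S$ has at most $m=m(n,\delta)$ indices $j\ge0$ for which $S$ meets the annulus $\{8^{-j-1}\le|\cdot-x|/(\delta\bar r)<8^{-j}\}$. The covering lemma \cite[Lemma 3.1]{CS} states that a set with this property has at most $C(n)^m$ points in a ball of diameter $\delta\bar r$. We conclude by covering $B_{\bar r}(x_0)$ with such balls.
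\end{proof}

We turn to Theorem \ref{thm:high}. For a solution $u$ we define, where $u>0$,
\[
g=|Du|^2,\qquad b=3+\max_{e\in\R^2\setminus\{0\}}\frac{u\,D^2u(e,e)}{|e|^2+(Du\cdot e)^2},
\]
the derivatives being taken in the variables $(r,y)$.

\begin{definition}
A solution is \emph{admissible} if $g\le2$, $b\le3.72$ and $gb\le3.5$.
\end{definition}

The solutions $u_0$, $w_0$ and $U$ are admissible, because they satisfy $g\le2/3$ and $b\le3+4/(p+1)$. For the cones this is immediate. For $U$, set $\mu=UU'/r$. Then $UU''=(1+g)(4-p\mu)$, so that
\[
\mu(0)=\frac4{p+1},\qquad r\mu'=g+(1+g)(4-p\mu)-\mu .
\]
The last expression is positive wherever $\mu<4/(p+1)$. Hence $\mu\ge4/(p+1)$, which gives the bound on $b$.

\begin{lemma}[Subcalibration]\label{lem:sub}
Let $u$ be an admissible solution in an open set $\Omega$, and set
\[
F_u=\tfrac14(|z|^4-u^4),\qquad \xi=\nabla F_u/|\nabla F_u|,\qquad s=|z|^2/u^2 .
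\]
Where $u>0$ and $z\ne0$ we have $|\nabla F_u|=u^3(g+s^3)^{1/2}$ and
\begin{equation}\label{div}
\dv\xi=\frac{(s-1)\,Q}{u\,(g+s^3)^{3/2}}\qquad\text{with}\qquad Q\ge\frac{g+s^3}{400}.
\end{equation}
Consequently $E_u$ minimizes the perimeter in $\Omega\times\R^5$.
\end{lemma}

\begin{proof}
Write $uD^2u(Du,Du)=ag(1+g)$ with $a\le b-3$. By \eqref{sme}, $u\Delta u=4+ag$. Therefore
\[
\frac{\Delta F_u}{u^2}=7s-3g-4-ag,\qquad
\frac{D^2F_u(\xi,\xi)}{u^2}=\frac{3s^4-3g^2-ag(1+g)}{g+s^3}.
\]
Subtracting, we obtain the identity in \eqref{div} with
\[
Q=4s^3+7g-(3+a)\,g\,(1+s+s^2).
\]
The inequalities $s\le\frac{s^3}{3k^2}+\frac{2k}3$ and $s^2\le\frac{2s^3}{3k}+\frac{k^2}3$ with $k=0.906$ give $1+s+s^2\le1.142\,s^3+1.878$. Hence
\[
Q\ge(4-3.5\cdot1.142)\,s^3+(7-3.72\cdot1.878)\,g\ge0.003\,(s^3+g).
\]

The unit field $\xi$ is the outer normal on $\partial E_u$, and its divergence has the sign of $F_u$. For a competitor $G$, the divergence theorem on $G\setminus E_u$ and $E_u\setminus G$ gives minimality, as in \cite{DP}. Here and below the subspaces $\{x=0\}$ and $\{z=0\}$ are removed by a cutoff. This is possible because they have codimension at least two and $\xi$ is bounded.
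\end{proof}

The level set $\{F_u=\tau/4\}$ is described by $v_\tau=(u^4+\tau)^{1/4}$, and on it $\cM(v_\tau)=-(1+|Dv_\tau|^2)^{1/2}\dv\xi$. So \eqref{div} and its derivative at $\tau=0$ give, where $u$ and $v_\tau$ are positive,
\begin{equation}\label{barrier}
\tau\,\cM(v_\tau)<0\quad\text{for }\tau\ne0,\qquad\qquad \cL_u(u^{-3})<0 .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $u$ be a positive solution, and let $w$ be $u_0$ or a translate of $w_0$ in $y$. Then $u^4-w^4$ has no positive interior maximum and no negative interior minimum.
\end{lemma}

\begin{proof}
At such an extremum, with value $\tau$, the function $v=(w^4+\tau)^{1/4}$ touches $u$ from above if $\tau>0$ and from below if $\tau<0$. Thus $\tau\cM(v)\ge0$ there. If $w>0$ at that point, this contradicts \eqref{barrier} for $w$. If $w=0$, then $\tau>0$ and $D^2v=0$, so $\cM(v)=-4/v<0$, again a contradiction.
\end{proof}

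Fix $\ell>0$. For small $\eps>0$ and $\sigma\in[0,1]$ we look for solutions in $\{r\le1\}$ which are even and $2\ell$-periodic in $y$ and satisfy
\begin{equation}\label{data}
u(1,y)=\frac2{\sqrt p}+\eps\Big(1-\sigma\Big(2+\cos\frac{\pi y}\ell\Big)\Big).
\end{equation}
The next proposition shows that for these solutions admissibility improves itself.

\begin{proposition}\label{prop:improve}
If $\eps\le\eps_0(n,\ell)$, every positive admissible solution of this problem satisfies
\begin{equation}\label{better}
g\le1.56,\qquad b\le\tfrac{26}7,\qquad gb\le3.49,\qquad uu_r\ge\frac{4r}{p+2}.
\end{equation}
\end{proposition}

\begin{proof}
All limits below are for $\eps\to0$, uniformly in $u$ and $\sigma$.

\emph{Step 1: closeness to the cone.} Lemma \ref{lem:comp} gives $|u^4-u_0^4|\le C\eps$. Since $g\le2$, elliptic estimates show that $u\to u_0$ in $C^2$ on $\{\delta\le r\le1\}$ for every $\delta>0$. The cone $u_0$ satisfies \eqref{better} strictly for $r>0$. It therefore suffices to prove \eqref{better} for $0<r\le\delta$, with some $\delta=\delta(n)$. Using a fixed cutoff, let $\tilde u$ interpolate between $u$ on $\{r\le1/2\}$ and $u_0$ on $\{r\ge3/4\}$.

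\emph{Step 2: two convex hulls.} We treat two cases at once:
\[
\text{(a)}\quad V=\{x=0\},\ F=F_{\tilde u};\qquad\qquad\text{(b)}\quad V=\{z=0\},\ F=-F_{\tilde u}.
\]
Let $K=\{F\le0\}$, let $\Pi$ be the orthogonal projection onto $V$, and set
\[
Z(X)=(\Pi X,|X|^2)\in V\times\R .
\]
Since $F$ is smooth and invariant under the rotations of $V^\perp$, we can write $F=f\circ Z$ with $f=f(v,h)$ smooth. Define
\[
\Psi(v)=\min\{|X|^2:X\in K,\ \Pi X=v\}.
\]
Let $H$ be the convex hull of the epigraph of $\Psi$. It is closed, since $\Psi$ is lower semicontinuous and superlinear, and it is contained in $\{h\ge|v|^2\}=Z(\R^n)$. Let $\hat K=Z^{-1}(H)\supset K$. We will show that $\hat K=K$.

The function corresponding to $u_0$ is $\Psi_0=y^2+(1+p/4)|z|^2$ in case (a), and $\Psi_0=y^2+(1+4/p)|x|^2$ in case (b). It is uniformly convex. By Step 1, $\Psi-\Psi_0\to0$ uniformly. For $v$ outside any fixed tubular neighborhood of the $y$-axis the convergence is in $C^2$, and over such $v$ the set $K$ is given by $|X|^2\ge\Psi(v)$. In case (a) we use here the inverse function theorem in $r$.

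Each boundary point of $H$ is a convex combination of points $(v_k,\Psi(v_k))$, where all the $v_k$ minimize $\Psi-L$ for one affine function $L$. By the uniform convexity of $\Psi_0$, they are within $o(1)$ of each other. By the $C^2$ convergence, they coincide unless they are within $o(1)$ of the axis. Thus, if $X\in\hat K\setminus K$, then $\Pi X$ is within $o(1)$ of the axis. So is $X$, because $X\notin K$ and $\tilde u-u_0\to0$ uniformly.

Suppose now that $X$ is a maximum point of $F$ on $\hat K$. Then $z\ne0$ at $X$. In case (a) this follows from $F(X)\ge0$, and in case (b) from $H\subset\{h\ge|v|^2+\min\tilde u^2\}$. Hence $\nabla F(X)\ne0$, and $Df(Z(X))$ defines a supporting hyperplane of $H$. This hyperplane is not vertical, since $H$ projects onto $V$. So $Df(Z(X))$ is a negative multiple of the differential of $h-2q\cdot v$ for some $q\in V$, and $q\ne X$ because $\nabla F(X)\neq0$. As $|\cdot-q|^2=h-2q\cdot v+|q|^2$, we conclude that
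\begin{equation}\label{ball}
\text{the open ball $B$ with center $q\in V$ and $X\in\partial B$ is disjoint from $\hat K$.}
\end{equation}

\emph{Step 3: $\hat K=K$.} If not, by periodicity and Step 2, $F$ attains a positive maximum on $\hat K$ at a point $X$ close to the axis. Write
\[
Z(X)=\sum_k\theta_kZ(X_k),\qquad \theta_k>0,\quad\sum_k\theta_k=1,\quad X_k\in K,\quad |X_k|^2=\Psi(\Pi X_k).
\]
By \eqref{ball}, each $X_k$ lies on $\partial B\cap\partial K$, and $\partial K$ is tangent to $\partial B$ there. The $X_k$ are close to the axis, so $\partial K$ is a smooth minimal hypersurface near them. Translate $q$ to the origin, which changes $Z$ by an affine map. Then $|X_k|=|X|$ and $D_vf(Z(X))=0$.

Let $O_k$ be the linear reflection exchanging $X$ and $X_k$, or the identity if they coincide. For a unit vector $e\perp X$, let $\gamma_k$ be the geodesic of $\partial K$ with $\gamma_k(0)=X_k$ and $\gamma_k'(0)=O_ke$. The vector $e-O_ke$ is a multiple of $X-X_k$, and $\Pi X=\sum\theta_k\Pi X_k$. Hence there are numbers $\eta_k$ with
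\[
\sum_k\eta_k=0,\qquad\sum_k\eta_k\Pi X_k=\sum_k\theta_k\Pi(e-O_ke).
\]
For small $|t|$ the curve $\zeta(t)=\sum_k(\theta_k+t\eta_k)Z(\gamma_k(t))$ lies in $H$. Since $O_ke\perp X_k$, we have $\zeta'(0)=(\Pi e,0)$, and the last component of $\zeta''(0)$ is $\sum_k\theta_k(|\gamma_k|^2)''(0)$. As $f\circ\zeta$ has a maximum at $0$,
\[
D_v^2f(\Pi e,\Pi e)+f_h\sum_k\theta_k(|\gamma_k|^2)''(0)\le0 .
\]
We sum over an orthonormal basis $e_i$ of $X^\perp$. The Laplacian of $|\cdot|^2$ on a minimal hypersurface is $2(n-1)$, so
\[
\sum_iD^2F(e_i,e_i)=\sum_iD_v^2f(\Pi e_i,\Pi e_i)+2(n-1)f_h\le0 .
\]
Since $\nabla F(X)$ is parallel to $X$, this says that $\dv(\nabla F/|\nabla F|)\le0$ at a point where $F>0$. This contradicts \eqref{div}.

\emph{Step 4: the curvature.} Every point of $\partial K$ is now a maximum point of $F$ on $\hat K$, so \eqref{ball} holds there. Fix $X\in\partial E_u$ with $0<r<1/2$, and set $W=\sqrt{1+g}$ and $\mu=uu_r/r$. Case (a) gives an exterior tangent ball centered on $\{x=0\}$. Thus $\mu>0$, and the radius is $R=uW/\mu$. Case (b) gives an interior tangent ball centered on $\{z=0\}$, whose radius is $uW$.

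Multiplied by $uW$, the principal curvatures at $X$ are $\mu$ ($p$ times), $-1$ (four times), and two more numbers, the larger of which is $b-3$. They add up to zero, and the two balls show that they all lie in $[-1,\mu]$. Therefore $(p+2)\mu\ge4$, which is the last inequality in \eqref{better}, and
\begin{equation}\label{pinch}
p\mu\le8-b,\qquad 2\le b\le3+\frac5{p+1}\le\frac{26}7 .
\end{equation}

\emph{Step 5: the slope.} Since $\mu\ge4/(p+2)$, we can choose $\delta(n)$ so that $R<1/2$ when $r\le\delta$ and $\eps$ is small. The exterior ball has center $(0,y_0,t_0z/|z|)$, where
\[
t_0=u+R/W=R(1+\mu)/W .
\]
Let $\kappa=2/\sqrt{p+1}$. We claim that $t_0\ge R\sqrt{1+\kappa^2}$. Otherwise the ray $\{(\rho,\kappa\rho):\rho>0\}$ passes at distance less than $R$ from $(0,t_0)$. Then, for some $\rho\in(0,R)$, we have $u<\kappa\rho=w_0(r,y-y_0)$ on the whole sphere $\{r^2+(y-y_0)^2=\rho^2\}$. Since $u>0$ at its center, this contradicts Lemma \ref{lem:comp}.

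The claim and \eqref{pinch} give
\[
1+g\le\frac{p+1}{p+5}\Big(1+\frac{8-b}p\Big)^2\le\frac7{396}\,(14-b)^2,
\]
because the middle term decreases in $p$ when $8-b\ge4$. The right-hand side is convex in $b$. Evaluating it at $b=2$ and $b=26/7$, we get $g\le2.36-0.4\,b$. Hence $g\le1.56$ and $gb\le2.36^2/1.6=3.481$.
\end{proof}

\begin{proposition}\label{prop:sing}
For every $\ell>0$ and $\eps\le\eps_0(n,\ell)$ there is an admissible solution $u$ in $\{r\le1\}$, $2\ell$-periodic in $y$, with $|u^4-u_0^4|\le C\eps$ and $0\in\Sigma^0(\partial E_u)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a solution with a zero.} Let $I$ be the set of $\sigma\in[0,1]$ for which \eqref{data} has a positive admissible solution. By \eqref{leaf}, a suitable rescaling $tU(r/t)$ shows that $0\in I$. For $\sigma=1$ the boundary values do not exceed those of $u_0$, so $1\notin I$ by Lemma \ref{lem:comp}.

If $u$ is a positive admissible solution, then $\cL_u$ has a positive strict supersolution by \eqref{barrier}. So it obeys the maximum principle, and its periodic Dirichlet problem is uniquely solvable. We apply the implicit function theorem in $C^{2,1/2}$, among functions with our symmetries. By \eqref{better} the nearby solutions are admissible, so $I$ is relatively open. The maximum principle applied to $u_y$ also gives $u_y\ge0$ for $0\le y\le\ell$.

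Let $\sigma\in I$ tend to $\sigma_*=\sup I$, and note that $\sigma_*>0$ and $\sigma_*\notin I$. A subsequence of solutions converges uniformly to a function $u$, and smoothly where $u>0$. By \eqref{better}, $u\ge2r/\sqrt{p+2}$. Thus $u$ is an admissible solution, and $|u^4-u_0^4|\le C\eps$. Since $\sigma_*\notin I$, it has a zero, necessarily on $\{r=0\}$. By monotonicity in $y$, $u(0,0)=0$. The boundary values are not constant, so the strong maximum principle gives
\begin{equation}\label{mono}
u_y>0\qquad\text{for }0<r<1,\ 0<y<\ell .
\end{equation}

\emph{Step 2: rigidity near $u_0$.} We claim that there is $\omega=\omega(n)>0$ with the following property. Let $w$ be a solution near the origin, even in $y$, with $|Dw|^2\le2$, with $w_y\ge0$ for $y>0$, and with $|w-u_0|\le\omega\sqrt{r^2+y^2}$. Then $w_y\equiv0$ near the origin.

We have
\[
\cL_{u_0}=\frac p{p+4}\,\partial_{rr}+\frac pr\,\partial_r+\partial_{yy}+\frac p{r^2},
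\]
so $\cL_{u_0}r^{-\alpha}=m(\alpha)r^{-\alpha-2}$ with $m(\alpha)=\frac p{p+4}\alpha(\alpha+1)-p(\alpha-1)$. Since $m(1)>0>m(3)$, we can fix $\alpha\in(1,2)$ with $m(\alpha)>0>m(\alpha+2)$. Let $\eta=m(\alpha)/12$ and
\[
\psi=yr^{-\alpha}-\eta y^3r^{-\alpha-2},\qquad S=\{0<y<r/\sqrt\eta\}.
\]
Then $\psi$ is positive in the sector $S$ and vanishes on its sides, and $\cL_{u_0}\psi\ge6\eta\,yr^{-\alpha-2}$ in $S$.

By interior estimates, $r^{j-1}|D^j(w-u_0)|=o(1)$ in $S$ near the origin for $j\le3$, as $\omega\to0$. So the coefficients of $\cL_w-\cL_{u_0}$ are small in the scale-invariant sense. Those of $\partial_{ry}$ and $\partial_y$ are odd in $y$, hence they are $o(1)y/r$ and $o(1)y/r^2$ respectively. Moreover $\psi$, $r\psi_r$, $r^2\psi_{rr}$ and $r^2\psi_{yy}$ are $O(yr^{-\alpha})$ in $S$. Thus, for small $\omega$ and $\rho$,
\[
\cL_w\psi\ge0,\qquad\cL_wr^{-3}<0\qquad\text{in }S\cap\{r\le\rho\}.
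\]

Suppose $w_y\not\equiv0$. Since $\cL_ww_y=0$, the strong maximum principle and Hopf's lemma give $w_y\ge\delta\psi$ on $S\cap\{r=\rho\}$ for some $\delta>0$. For every $\delta'>0$ the supersolution $w_y-\delta\psi+\delta'r^{-3}$ is positive near the vertex and nonnegative on the rest of the boundary of $S\cap\{r<\rho\}$. The maximum principle holds there, because $r^{-3}$ is a positive strict supersolution. Letting $\delta'\to0$ we obtain $w_y\ge\delta\psi$. This is impossible, as $\psi$ is homogeneous of degree $1-\alpha<0$ and $w_y$ is bounded.

\emph{Step 3: the tangent cones.} By Lemma \ref{lem:sub}, $E_u$ is minimizing. Its tangent cones at $0$ are the sets $E_w$, where $w$ ranges over the locally uniform limits of $u(t\,\cdot)/t$ as $t\to0$. These limits form a compact connected set $\mathcal T$ of $1$-homogeneous solutions.

The directions of translation invariance of $E_w$ form a subspace which is contained in $\{|z|=w\}$ and is preserved by $O(p+1)\times O(5)$. It is therefore a sum of some of the three factors of $\R^{p+1}\times\R\times\R^5$. The first and the last are not contained in $\{|z|=w\}$. So, if $E_w$ is split, then $w$ does not depend on $y$, and \eqref{sme} forces $w=u_0$.

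Suppose $u_0\in\mathcal T$. By Step 2 it is an isolated point of $\mathcal T$, hence $\mathcal T=\{u_0\}$. Then Step 2 applies to $u$ itself and contradicts \eqref{mono}.
\end{proof}

To combine infinitely many of these solutions we minimize a penalized perimeter. The next lemma, proved by an iteration of De Giorgi type, shows that the minimizer agrees exactly with its target.

\begin{lemma}\label{lem:glue}
For every $\lambda>0$ there is $\beta=\beta(n,\lambda)>0$ with the following property. Let $|X_0|\le1$, and let $u\le2$ be an admissible solution defined on the projection of $B=B_{1/2}(X_0)$. Suppose that $G$ minimizes $P(\cdot)+\lambda|\cdot\,\triangle E_u|$ under changes compactly supported in $B$, and that $|(G\triangle E_u)\cap B|\le\beta$. Then $G=E_u$ in $B_{1/4}(X_0)$.
\end{lemma}

\begin{proof}
Write $F=F_u$. Constants depend on $n$ and $\lambda$, and $B_\rho$ is centered at $X_0$. We have $|\nabla F|\le C$ in $B$. The divergence theorem on $B\cap E_u$ and $B\setminus E_u$ gives $\int_B|\dv\xi|\le C$. Moreover, for $\delta\le1$,
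\begin{equation}\label{weight}
|\nabla F|^{-1}\le C\delta^{-3/4}(\lambda+|\dv\xi|)\qquad\text{a.e. on }\{|F|\ge\delta/4\}.
\end{equation}
Indeed, if $s\ge1/2$, then $|z|^4\ge|F|$ and $|\nabla F|\ge|z|^3$. If $s<1/2$, then $u^4\ge\delta$, and \eqref{div} gives $|\dv\xi|\ge u^2/(800|\nabla F|)$.

Identify $G$ with its points of density one. The standard density estimate gives $|G\cap B_t(X)|\ge ct^n$ whenever $X\in G$ and $B_t(X)\subset B$. Hence, given $\delta_0>0$, we have $F\le\delta_0$ on $G\cap B_{3/8}$ if $\beta$ is small. Let $J=8(n+1)$. We claim that, for small $\delta$ and $\rho\in[1/4,3/8]$,
\begin{equation}\label{halve}
F\le\delta\ \text{ on }G\cap B_\rho\qquad\Longrightarrow\qquad F\le\delta/2\ \text{ on }G\cap B_{\rho-(J+1)\delta^{1/16}}.
\end{equation}
Iterating \eqref{halve} from a small $\delta_0$ gives $F\le0$ on $G\cap B_{1/4}$. The same argument applies to the complement of $G$, with $-F$ and $-\xi$, and the lemma follows.

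To prove \eqref{halve}, set $\rho_j=\rho-j\delta^{1/16}$, $\tau_j=\frac\delta4+\frac{j\delta}{8J}$ and
\[
A_j=G\cap B_{\rho_j}\cap\{F>\tau_j\},\qquad I_j=\int_{A_j}(\lambda+\dv\xi).
\]
Let $\chi\ge0$ be smooth, equal to $0$ on $B_{\rho_{j+1}}$ and to $1$ near $\partial B_{\rho_j}$, with $|\nabla\chi|\le2\delta^{-1/16}$. Put $\Phi=F-\delta\chi$. For $\tau\in(\tau_j,\tau_{j+1})$ the set $A=G\cap B_{\rho_j}\cap\{\Phi>\tau\}$ is compactly contained in $B_{\rho_j}$ and disjoint from $E_u$, and $A_{j+1}\subset A\subset A_j$. We compare $G$ with $G\setminus A$ and apply the divergence theorem on $A$. For a.e.\ $\tau$ this gives
\[
I_{j+1}\le\int_A(\lambda+\dv\xi)\le\int_{G\cap B_{\rho_j}\cap\{\Phi=\tau\}}\Big(1-\xi\cdot\frac{\nabla\Phi}{|\nabla\Phi|}\Big)\,d\cH^{n-1}.
\]
We integrate in $\tau$ by the coarea formula. Using the elementary inequality $|\nabla\Phi|-\xi\cdot\nabla\Phi\le|\nabla\Phi-\nabla F|^2/(2|\nabla F|)$ and \eqref{weight}, we find
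\[
\frac\delta{8J}\,I_{j+1}\le\int_{A_j}\frac{\delta^2|\nabla\chi|^2}{2|\nabla F|}\le C\delta^{2-\frac18-\frac34}I_j .
\]
Thus $I_{j+1}\le C\delta^{1/8}I_j$, and $|A_J|\le C\delta^{n+1}$. If $F(X)>\delta/2$ at some $X\in G\cap B_{\rho_{J+1}}$, then $G\cap B_{c\delta}(X)\subset A_J$. The density estimate then gives $|A_J|\ge c\delta^n$, a contradiction for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $u$ be given by Proposition \ref{prop:sing}. By Lemma \ref{lem:sub}, $E_u$ is minimizing in $B_1$. By periodicity, all the points $(0,2j\ell,0)$, $j\in\mathbb Z$, belong to its lowest stratum and have the same density. Taking $\ell$ small proves (1).

For (2) we may assume $r_0=1$ by scaling. Write $E_0=E_{u_0}$, which is a minimizing cone. We call a set $G$ \emph{$\lambda$-minimal} if no compactly supported change $G'$ lowers its perimeter by more than $\lambda|G\triangle G'|$.

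\emph{Step 1: for every $\lambda>0$ there is a $\lambda$-minimal set $G$ with $G\triangle E_0\Subset B_1$ and $0\in\Sigma^0(\partial G)$.} Take $u$ from Proposition \ref{prop:sing} with $\ell=1$, and let $G_0=(E_u\cap B_{1/2})\cup(E_0\setminus B_{1/2})$. For $R\ge2$, let $G$ minimize $P(\cdot)+\lambda|\cdot\,\triangle G_0|$ among the sets equal to $E_0$ outside $B_R$. Comparison with the minimizer $E_0$ gives $|G\triangle G_0|\le|E_0\triangle G_0|$, which tends to $0$ with $\eps$, independently of $R$. For small $\eps$, Lemma \ref{lem:glue} shows that $G=E_u$ in $B_{1/4}$ and $G=E_0$ near $\partial B_1$. Then $G=E_0$ outside $B_1$, since otherwise replacing it by $E_0$ there would lower the functional. So the minimizers do not depend on $R$, and $G$ is $\lambda$-minimal.

\emph{Step 2: for every $\lambda>0$ there is a bounded $\lambda$-minimal set $G_*$ equal to $E_0$ in $B_4$.} Let $G$ minimize $P(\cdot)+\lambda|\cdot\,\triangle(E_0\cap B_R)|$ among the subsets of $B_R$. Intersection with $B_R$ increases neither term, so $G$ is $\lambda$-minimal. Let $v(\rho)=|(G\triangle E_0)\cap B_\rho|$. Exchanging $G$ and $E_0$ inside $B_\rho$ and using the minimality of both, we get $\lambda v\le2v'$ for a.e.\ $\rho<R$. Hence $v(1)\le e^{-\lambda(R-1)/2}|B_R|$. For large $R$, Lemma \ref{lem:glue} gives $G=E_0$ in $B_{1/4}$, and we take $G_*=16\,G$.

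\emph{Step 3: conclusion.} Let $\lambda=\Lambda/(2\omega_n)$. For $k\ge1$ let $B^k$ be the ball with center $X_k=(0,2^{-k},0)$ and radius $r_k=2^{-k-3}$. Its distance from the other balls is at least $2r_k$. Rescaling and translating the set given by Step 1 for the constant $\lambda r_k$, we obtain a $\lambda$-minimal set $G_k$ with $G_k\triangle E_0\Subset B^k$ and $X_k\in\Sigma^0(\partial G_k)$. Let $E$ agree with $G_k$ in each $B^k$ and with $G_*$ elsewhere. Then $E$ is bounded, has finite perimeter, and every $X_k$ belongs to $\Sigma^0(\partial E)$.

It remains to check that a change in a ball $B$ of radius $\rho\le1$ gains at most $\Lambda\rho^n$. If $B$ meets at most one $B^k$, then in $B$ the set $E$ agrees with $G_*$ or with $G_k$, and the gain is at most $\lambda\omega_n\rho^n$. Otherwise $r_k\le\rho$ for every $B^k$ meeting $B$. In $B$ the set $E$ then agrees with the set obtained by modifying $E_0$ in these balls only. Each modification adds at most $\lambda|B^k|$ to the perimeter, and $E_0$ is minimizing. So the gain is at most
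\[
\lambda\omega_n\sum_{r_k\le\rho}r_k^n\le2\lambda\omega_n\rho^n=\Lambda\rho^n .\qedhere
\]
\end{proof}

\end{document}
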